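# Beyond the Janzer–Sudakov bound for the Erdős–Rogers function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f_{s,t}(n)$ be the largest $m$ such that every $K_t$-free graph on $n$ vertices has $m$ vertices that span no $K_s$. Janzer and Sudakov, improving a theorem of Gowers and Janzer, proved that $f_{s,s+2}(n)\le n^{(2s-3)/(4s-5)+o(1)}$. They also showed that a smaller exponent would require graphs with far fewer triangles than a random graph of the same density. We construct such graphs, and lower the exponent by at least $1/(s(\log s)^{17})$ for every sufficiently large $s$.

## 1 Introduction

Suppose that a graph contains no $K_{s+2}$, and yet every set of $m$ of its vertices contains a $K_s$. How many vertices can it have? The second condition forces the graph to be dense. The first forces every edge to have fewer than $m$ common neighbours. If the graph has $n$ vertices and density $p$, one would expect this to mean that $p^2n\lesssim m$. Must it?

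The question concerns the function $f_{s,t}(n)$ introduced by Erdős and Rogers [7]. The case $t=s+1$ is now well understood. After work of Dudek and Rödl [6], Wolfovitz [16], Dudek, Retter and Rödl [5] and others, Morris, Sahasrabudhe and Verstraëte [13] showed that $f_{s,s+1}(n)=\Theta(\sqrt{n\log n})$. For large $t$, Bradač, Janzer and Sarkar [4] used a construction of Bradač [3] to prove that $f_{s,t}(n)\le n^{s/(2t-s)+o(1)}$.

For $t=s+2$ and $s\ge3$, the exponent is unknown. Sudakov [15] proved a lower bound with exponent $\frac12-\frac1{6s-6}$, and Gowers and Janzer [8] gave the first upper bound with exponent below $\frac12$. Janzer and Sudakov [10], building on work of Mattheus and Verstraëte [11], improved this to
$$f_{s,s+2}(n)=O\big(n^{\frac{2s-3}{4s-5}}(\log n)^3\big).\tag{1}$$
This exponent has remained the best known, and there was evidence that it might be correct. It is tight for $s=2$, and the quite different construction of [4] reproduces it for $s=3$. Moreover, it is shown in [10] that it cannot be improved by graphs that have as many triangles as a random graph of the same density.

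### 1.1 Our results

We show that the exponent in (1) is not correct in general.

**Theorem 1.** *Let $s$ be sufficiently large and let $g=\lceil\log_2s\rceil^{-16}$. Then*
$$f_{s,s+2}(n)=O_s\big(n^{2s/(4s+1+g)}\big).$$

**Corollary 2.** *For all sufficiently large $s$ we have $f_{s,s+2}(n)=O_s(n^{\alpha})$, where $\alpha=\frac{2s-3}{4s-5}-\frac1{s(\log s)^{17}}$.*

The table shows how far each exponent lies below $1/2$.

| Bound | $1/2$ minus the exponent |
|---|---|
| Upper, Gowers and Janzer | $\frac1{8s}+\frac1{32s^2}+O(s^{-3})$ |
| Upper, Janzer and Sudakov | $\frac1{8s}+\frac5{32s^2}+O(s^{-3})$ |
| Upper, Theorem 1 | $\frac1{8s}+\frac{g}{8s}+O(s^{-2})$ |
| Lower, Sudakov | $\frac1{6s}+O(s^{-2})$ |

We do not determine the true exponent. Since $g\to0$, we also leave open the question from [8] of whether $1/8s$ is the correct leading term. The power of $\log s$ has not been optimized, but our argument cannot remove it altogether. We need $s$ to be very large, and we obtain nothing new for $t\ge s+3$.

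### 1.2 An overview of the argument

As in [8], the graph is built from random *blocks*, which are essentially complete $s$-partite graphs with parts of size about $m$. Here $n$ is slightly more than $m^2$. If there are $b$ blocks, then a typical $m$-set receives a $K_s$ from about $b(m^2/n)^s$ of them, and a union bound needs this to exceed $m$. The exponent in (1) corresponds to $b=m^{3/2}$, where the density is $m^{-1/2}$. We take $b=m^{3/2+g}$, so we must arrange that edges have unusually few common neighbours.

To do this we give each vertex $x$ a sign vector $v(x)$ and many vectors $\xi(x)$. Along an edge $xu$, we require $v(x)$ to have a small positive correlation with every $\xi(u)$. If $\xi(u)$ and $\xi(u')$ are nearly antipodal, then few vertices can be adjacent to both $u$ and $u'$. We call such pairs *opposed*. Concentration of measure shows that every large set contains $s$ pairwise opposed vertices.

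Opposed pairs are rare, so we cannot ask every edge to be opposed. Instead, we split the $m^{3/2+g}$-sized supply of blocks into many independent families, and make each block of family $r$ lie in one *fibre* of a random partition $p_r$. An edge can have common neighbours through family $r$ only if it lies in such a fibre.

There are then two cases. If an $m$-set is spread over the fibres of every partition, then some family supplies a $K_s$. Otherwise, the set is unusually dense in a fibre. That extra density allows a much smaller collection of blocks, whose edges are opposed, to supply one.

Two further devices exclude the remaining copies of $K_{s+2}$. A generalized quadrangle reduces the number of common neighbours of an edge within its own family. A *halo* around each block, together with a deletion rule, stops outside vertices from attaching to most parts of the block.

Several ingredients have appeared before. Random blocks, and the deletion of pairs covered twice, come from [8]. Generalized quadrangles were brought to this problem in [6]. Nearly antipodal points were used in [7] and [2], and were combined with binary labels in [1]. Superimposing independent random partitions is in the spirit of [9] and [13], and the exposure argument in Section 3 is a variant of one in [13].

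Section 2 contains the construction. In Section 3 we prove the main result assuming three lemmas, which are proved in Section 4. Some routine estimates are left to the appendix.

## 2 The precise construction and the main result

*Remark.* Throughout, $s$ is fixed and sufficiently large. The integer $M$ tends to infinity through multiples of a suitable constant, so that $d$, $\rho d$ and $\log_2q$ below are integers. Implicit constants may depend on $s$, and "almost surely" means with probability tending to 1. We ignore other rounding.

Let $\lambda=\lceil\log_2s\rceil$, and set
$$g=\lambda^{-16},\quad \eta=\lambda^{-5},\quad \rho=\lambda^{-11},\quad R=\lambda^{17},\quad J_0=\lambda^{18.5},\quad L=\lambda^{30},$$
$$\gamma=g/4s,\qquad \delta=s^{-2},\qquad K=2s^2,\qquad T=2s^3+1,$$
$$m=2^M,\quad n=m^{2+(1+g)/2s},\quad P=m^g,\quad q=m^{10g},\quad \beta=m^{1-\gamma}/n,\quad \nu=m^{-0.9/s},$$
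$$d=\lambda^{-20}M,\qquad N=Ld,\qquad \Delta=64M/(LT).$$
We shall use the identities
$$(m\beta)^s=m^{-1/2-3g/4},\qquad \rho N=M/\lambda,\qquad \eta\rho^2N=gM/\lambda .\tag{2}$$
The number $F$ of families is a large constant, chosen after Lemma 3.

Fix a generalized quadrangle of order $(q,q^2)$, which exists for every prime power $q$ [14]. It has $(q+1)(q^3+1)$ points, each line has $q+1$ points, and each point is on $q^2+1$ lines. Two points are on at most one line, and three pairwise collinear points are on a common line. Also let $\Xi=\{\pm1/K,\pm3/K,\dots,\pm(K-1)/K\}$.

**The data.** A *type* consists of the following, for each $r\in[F]$:

- a value $p_r\in[P]$, whose level sets are the *$r$-fibres*;
- a *key* $\pi_r\in[P]$;
- a point $a_r$ of the quadrangle;
- vectors $\xi_{r,l,\tau}\in\Xi^d$ for $l\in[L]$ and $\tau\in[T]$.

We call the triples $(r,l,\tau)$ *groups*. Let $v_{r,l}\in\{\pm1\}^d$ be the coordinatewise majority of the signs of $\xi_{r,l,1},\dots,\xi_{r,l,T}$. Let $v_r\in\{\pm1\}^N$ be the concatenation of the *segments* $v_{r,l}$. Write $\mu$ for the uniform measure on types.

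Each of the $n$ vertices $x$ receives an independent random type. It also receives independent random sets $S_r(x)\subset[P]$, which contain each element independently with probability $\nu$. Finally, for each $r$ we take a uniformly random colouring $\chi_r$ of the pairs from $[P]$ with colours $0,1,\dots,F$. When $p_r(x)\ne p_r(y)$, we write $\chi_r(xy)$ for the colour of $\{p_r(x),p_r(y)\}$. All these choices together are the *data*.

An *$r$-cell* is a set of types obtained by prescribing $p_r$, a line containing $a_r$, and $\rho d$ of the coordinates of each $v_{r,l}$. There are at most $m^{0.001}$ such cells. Each has measure
$$\mu_0=P^{-1}(q^3+1)^{-1}2^{-\rho N}\ge m^{-2/\lambda},$$
and every type lies in a proportion $\mu_0$ of them.

Two types $x,y$ are *$r$-aligned* if $a_r(x)\ne a_r(y)$ and, for all $l$ and $\tau$,
$$|\langle v_{r,l}(x),v_{r,l}(y)\rangle-\rho d|\le\eta\rho d,\qquad \langle v_{r,l}(x),\xi_{r,l,\tau}(y)\rangle\ge\frac{\rho d}{4\sqrt T},$$
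and the same holds with $x$ and $y$ interchanged.

They are *$r$-opposed* if there are at most $R$ groups $j=(r,l,\tau)$ with distinct values of $l$, and positive integers $k_j$ with $\sum k_j\ge R$, such that $\|\xi_j(x)+\xi_j(y)\|^2\le\Delta/k_j$ for each of these groups.

**Lemma 3.** *There is $c_0\in(0,\delta]$, depending only on $s$, such that two independent random types from any $r$-cell fail to be $r$-aligned with probability at most $m^{-c_0}$.*

The proof is in the appendix. Put $c=c_0/20s$ and $F=\lceil20/c\rceil$.

**Definition 4.** For $r\in[F]$, a pair $xy$ is *$r$-suitable* if it is $r$-aligned, $p_r(x)=p_r(y)$, and for every $r'\neq r$ we have $p_{r'}(x)\ne p_{r'}(y)$ and $\chi_{r'}(xy)=r$.

The pair is *$0$-suitable* if, for every $r$, either $p_r(x)\neq p_r(y)$ and $\chi_r(xy)=0$, or $p_r(x)=p_r(y)$ and $xy$ is $r$-opposed.

**The blocks.** We place $b_r=m^{3/2+g}$ blocks of each *kind* $r\in[F]$, and $b_0=m^{1.1}$ blocks of kind $0$, all independently. Each block has a uniformly random *frame*, which determines $s$ sets of vertices, called *slots*, and a number $\theta$.

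- A frame of kind $r$ consists of an $r$-cell $C$ and keys $z_1,\dots,z_s\in[P]$. Slot $i$ consists of the vertices $x$ with type in $C$ such that $\pi_r(x)=z_i$ and $z_j\in S_r(x)$ for all $j\ne i$. Here $\theta=\beta P/(\mu_0\nu^{s-1})$.
- A frame of kind $0$ consists of a fibre, disjoint sets of groups $J_1,\dots,J_\lambda$ whose union $J$ has size at most $J_0$, and vectors $y_j^0,y_j^1\in\Xi^d$ for $j\in J$. Slot $i$ consists of the vertices $x$ in the fibre such that, for all $h$ and all $j\in J_h$, we have $\xi_j(x)=y_j^{\epsilon}$, where $\epsilon$ is the $h$th binary digit of $i-1$. Here $\theta=\beta PK^{d|J|}$.

Since $dJ_0\log_2K\le3M/\sqrt\lambda$, there are at most $m^{0.001}$ frames of kind $0$, and they have $\theta\le m^{-0.999}$. Frames of the other kinds have $\theta\le m^{-0.09}$.

Given the frame, every vertex independently *picks* at most one index, picking each $i\in[s]$ with probability $\theta$. The part $B_i$ consists of the vertices in slot $i$ that pick $i$, and $B=\bigcup B_i$.

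The *halo* $H(B)\supset B$ of a block of kind $r\ge 1$ is the set of vertices $u$ such that $z_i\in S_r(u)$ for at least $0.99s$ indices $i$. For kind $0$ we set $H(B)=B$. If the keys of a frame are not distinct, we instead declare $B$ and $H(B)$ to be empty. Thus, given the frame but not the data, the vertices lie in $B_i$ independently, each with probability at most $\beta$.

A block of kind $\kappa$ *offers* $xy$ if $x$ and $y$ lie in different parts and $xy$ is $\kappa$-suitable. A block $B$ *spoils* $xy$ if one of the two vertices is in $B$ and the other is in $H(B)$. The edges of $G$ are the pairs that are offered by some block and spoiled by no other block.

**Theorem 5.** *Almost surely, $G$ is $K_{s+2}$-free and every set of $m$ vertices contains a $K_s$.*

Theorem 1 follows, because $f_{s,s+2}$ is nondecreasing and consecutive values of $n$ differ by a bounded factor.

We shall need four properties of the data. Let $k_0$ be a prime between $M^2$ and $2M^2$. Let $\mathcal W$ be a family of at most $2^{\sqrt m}$ sets of types, fixed before the data are chosen. It will be the union of four families that arise in Section 4.3. The next lemma is proved in the appendix.

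**Lemma 6.** *Almost surely the data are* typical*, meaning that the following hold.*

- **(D1)** *$|\langle v_r(x),v_r(y)\rangle|\le4\eta N$ for all $r$ and all distinct vertices $x,y$.*
- **(D2)** *For all $r$ and any $j\le100$ distinct vertices, their sets $S_r$ have $(1\pm P^{-1/3})\nu^jP$ common elements.*
- **(D3)** *Every $W\in\mathcal W$ with $\mu(W)\le m^{-2}$ contains the types of at most $m^{0.6}$ vertices.*
- **(D4)** *Let $\kappa$ be a colour and let $I\subset[F]$. Take $s$ disjoint sets of $k_0$ vertices such that, for each $r\in I$, all these vertices lie in different $r$-fibres. Then some transversal of the sets has $\chi_r(xy)=\kappa$ for all its pairs $xy$ and all $r\in I$.*

**Lemma 7.** *Fix typical data and distinct vertices $x,y$.*

*(i) A given block contains both $x$ and $y$ with probability at most $m^{-1.995}$.*

*(ii) For $r\ge1$, the expected number of blocks of kind $r$ that offer $xy$ is at most $m^{-1/2+13g}e^{\rho^2N/2}$.*

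**Proof.** For kind $0$, the probability in (i) is at most $(s\,m^{-0.999})^2$. For kind $r$, let $p$ be the probability that a random $r$-cell contains both types. By (D2), for $i\ne j$,
$$\mathbb P[x\in B_i,\ y\in B_j]\le p\,\theta^2P^{-2}(2\nu^2)^{s-2}=O(\beta^2\nu^{-2}p/\mu_0^2).$$
For $i=j$ the same bound holds with an extra factor $P$. Since $\beta\le1/m$, this gives (i).

For (ii), we may assume that $xy$ is $r$-suitable. The fibre contributes a factor $P$ to $p/\mu_0^2$, and the line contributes at most $(q^3+1)/(q^2+1)\le q$. Put $k=\rho d$. In each segment, $v_r(x)$ and $v_r(y)$ agree in $A\le(d+(1+\eta)k)/2$ places, so the segment contributes
$$\prod_{i<k}\frac{2(A-i)}{d-i}\le\exp\Big(\sum_{i<k}\frac{(1+\eta)k-i}{d-k}\Big)=O\big(e^{(1/2+2\eta)\rho^2d}\big).$$
The expectation is therefore $O(m^{3/2+g}\beta^2\nu^{-2}Pq\,e^{(1/2+2\eta)\rho^2N})$, and (ii) follows from (2). ∎

By (i), the expected number of blocks containing a given pair is at most $m^{-0.49}$. The expected number of such blocks of kind $0$ is at most $m^{-0.89}$.

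## 3 The proof of Theorem 5

We rely on three lemmas.

**Lemma 8.** *Almost surely $G$ is $K_{s+2}$-free.*

A *target* is a set $X$ of between $m/3$ and $m$ vertices, partitioned into at most $m^{0.06}$ *classes*, each of size at most $2sm^{1-\gamma}$. A pair of vertices from different classes is a *cross pair*. The target is *clean* if at most $m^{1.96}$ of its cross pairs are spoiled by some block.

**Lemma 9.** *Almost surely every set of $m$ vertices contains a clean target.*

An $s$-tuple from a target is *$\kappa$-useful* if all its pairs are $\kappa$-suitable cross pairs.

**Lemma 10.** *Fix typical data and a target $X$. There are a kind $\kappa$, a number $\sigma\in(0,1]$, and a set of* good *frames of kind $\kappa$, of total probability $\alpha$, with the following properties.*

*(i) $b_\kappa\alpha\sigma^s\ge m^{1+g/5}$ and $\alpha\sigma^2\ge m^{-0.01}$.*

*(ii) A good frame has no repeated keys. For each good frame there are sets $Y_1,\dots,Y_s\subset X$ of size $\sigma/\theta$, with $Y_i$ inside slot $i$, such that a proportion at least $M^{-3s}$ of $Y_1\times\dots\times Y_s$ is $\kappa$-useful.*

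**Proof of Theorem 5.** Fix typical data and a target $X$, and apply Lemma 10. Suppose that a block of kind $\kappa$ has a good frame. Call a useful tuple $(x_1,\dots,x_s)\in Y_1\times\dots\times Y_s$ its *candidate* if, for each $i$, the vertex $x_i$ is the only element of $Y_i$ that picks $i$. A block has at most one candidate, and it offers all pairs of that candidate.

Given the frame, each useful tuple is the candidate with probability at least $\theta^s(1-s\theta)^{s\sigma/\theta}=\Omega(\theta^s)$. So a block of kind $\kappa$ has a candidate with some probability $p=\Omega(\alpha\sigma^sM^{-3s})$, and $b_\kappa p\ge m^{1+g/6}$.

The probability that the block has a candidate containing a given pair $xy$ is at most
$$\sigma^{s-2}\,\mathbb P[x,y\in B]\le\sigma^{s-2}m^{-1.995}\le p\,m^{-1.98}.$$
Hence, for any set of at most $m^{1.96}$ pairs, the block has a candidate containing one of them with probability at most $p/100$.

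Expose the blocks of the other kinds first, and then the blocks of kind $\kappa$ in order. Let $Z$ be the number of the latter that have a candidate. Let $Z^+$ count those blocks for which two things happen: the previously exposed blocks spoil at most $m^{1.96}$ cross pairs, and one of those pairs lies in the block's candidate. Define $Z^-$ in the same way, with the blocks of kind $\kappa$ in reverse order.

Then $Z\sim\mathrm{Bin}(b_\kappa,p)$, and each of $Z^+$ and $Z^-$ is stochastically dominated by $\mathrm{Bin}(b_\kappa,p/100)$. If $X$ is clean and contains no $K_s$, then every candidate has a pair that is spoiled by another block, so $Z\le Z^++Z^-$. By Chernoff's inequality, this has probability $e^{-\Omega(m^{1+g/6})}$.

There are $2^{O(mM)}$ targets, so almost surely every clean target contains a $K_s$. Lemmas 8 and 9 complete the proof. ∎

## 4 The proofs of the auxiliary lemmas

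### 4.1 The proof of Lemma 8

The purpose of the colourings is the following fact.

**Lemma 11.** *Let $r,r'\ge1$. Suppose that $xu$ is $r$-suitable, $xu'$ is $r'$-suitable, and $uu'$ is $\kappa$-suitable. Then $r=r'$, and either $\kappa=r$ or $uu'$ is $r$-opposed.*

**Proof.** If $r\ne r'$, then $p_r(u)=p_r(x)\ne p_r(u')$, so $\chi_r(uu')=\chi_r(xu')=r'$. This forces $\kappa=r'$. By symmetry $\kappa=r$, a contradiction. Hence $r=r'$, so $p_r(u)=p_r(u')$, and the rest follows from Definition 4. ∎

**Proof of Lemma 8.** Suppose that $U$ spans a $K_{s+2}$. A block spoils every pair that it contains. So each pair in $U$ lies in exactly one block, and that block offers it. In particular, no block contains more than $s$ vertices of $U$.

We exclude four cases by first moment calculations, counting only outcomes with typical data. Each time, we apply Lemma 7 to distinct, and hence conditionally independent, blocks, and then average over the data.

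*Case 1. Every block contains fewer than $s/100$ vertices of $U$.* We can greedily find 12 vertices of $U$, no three of which are in one block. Their 66 pairs lie in distinct blocks. The expected number of such configurations is at most $n^{12}m^{-0.49\cdot66}=o(1)$.

From now on, let $B$ be a block containing at least $s/100$ vertices of $U$. Any other block contains at most one of them.

*Case 2. Three vertices $u_1,u_2,u_3$ of $U$ lie outside $B$.* Discard the at most three vertices of $U\cap B$ that share a block with two of the $u_j$. The edges from the $u_j$ to the remaining vertices lie in distinct blocks. The expected number of such configurations is
$$O\big(m^2n^3(n\beta\cdot m^{-3\cdot0.49})^{s/100-3}\big)=o(1).$$

We may therefore write $U=\{x_1,\dots,x_s,u,u'\}$, where $x_i\in B_i$ and $u,u'\notin B$. After we discard at most one $x_i$, the edges $ux_i$ and $u'x_i$ all lie in distinct blocks.

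*Case 3. $B$ has kind $r\ge1$.* By Lemma 11, each $ux_i$ is offered by a block of kind $r$ or kind $0$. In the first case, $z_i=\pi_r(x_i)\in S_r(u)$. Since $B$ does not spoil $ux_i$, we have $u\notin H(B)$. So more than $s/100$ of these edges come from blocks of kind $0$. The expected number of such configurations is
$$O\big(m^2n^2(n\beta\cdot m^{-0.89-0.49})^{s/100-1}\big)=o(1).$$

*Case 4. $B$ has kind $0$.* Fix the frame of $B$ and the data of $u$ and $u'$. Let $x$ have a random type, conditioned to lie in a given slot.

Pairs of blocks offering $xu$ and $xu'$, at least one of which has kind $0$, contribute $O(m^{-1.38})$ to the expected number of ways of joining $x$ to both vertices. By Lemma 11, the only other possibility is that both blocks have the same kind $r$. By Lemma 7, this contributes at most
$$m^{-1+26g}e^{\rho^2N}\,\mathbb P[\mathcal E_r].\tag{3}$$
Here $\mathcal E_r$ is the event that $x$ is $r$-aligned with both $u$ and $u'$, and that $a_r(x)$ is collinear with both $a_r(u)$ and $a_r(u')$.

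The conditioning leaves $a_r(x)$ uniform and independent of $v_r(x)$. It fixes at most $J_0$ of the $T$ signs in each majority, and the coordinates remain independent. So the law of $v_r(x)$ has density at most $(1+O(J_0/\sqrt T))^N\le m^{g/2}$ with respect to the uniform law, where this implicit constant is absolute. We may therefore pay this factor and treat $v_r(x)$ as uniform.

Consider any set of at least $L-R$ segments. On their union, $\mathcal E_r$ implies
$$\langle v_r(x),v_r(u)+v_r(u')\rangle\ge2(1-\eta)\rho(N-Rd).$$
By (D1), $\|v_r(u)+v_r(u')\|^2\le2N(1+4\eta)$. Hoeffding's inequality bounds the probability of the displayed event by $e^{-(1-7\eta)\rho^2N}\le m^{g/2}e^{-\rho^2N}$.

Lemma 11 now gives two possibilities.

- *The edge $uu'$ is offered by a block of kind $r$.* Then $a_r(u)$ and $a_r(u')$ are distinct and collinear, so $a_r(x)$ must lie on their line. This has probability at most $q^{-3}=m^{-30g}$.
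- *The pair $uu'$ is $r$-opposed.* Omit from the estimate above the segments that witness this. For each witnessing group $j=(r,l,\tau)$, the event $\mathcal E_r$ implies $\langle v_{r,l}(x),\xi_j(u)+\xi_j(u')\rangle\ge\rho d/(2\sqrt T)$. The segments are independent, so by Hoeffding's inequality these events all hold with probability at most
$$\exp\Big(-\sum_j\frac{\rho^2d^2k_j}{8T\Delta}\Big)\le\exp\Big(-\frac{\rho^2d^2RL}{512M}\Big)=\exp\Big(-\frac{\lambda gM}{512}\Big)\le m^{-30g}.$$

In both cases, (3) is at most $m^{-1-3g}$. Given the frame and the data of $u$ and $u'$, the types of the $x_i$ are independent. So the expected number of configurations in Case 4 is
$$O\big(m^2n^2(n\beta\cdot m^{-1-3g})^{s-1}\big)=o(1),$$
because $n\beta\le m$ and $gs$ is large. ∎

### 4.2 The proof of Lemma 9

Fix typical data. Any 100 given vertices all lie in the halo of a given block with probability at most $m^{-89}$. For kind $0$ this is clear. For kind $r$, choose for each vertex $0.99s$ indices that witness its membership. By (D2), the keys satisfy the resulting requirements with probability $O(\nu^{99s})=O(m^{-89.1})$.

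There are at most $m^{1.51}$ blocks, and almost surely the following three statements hold.

**(a)** *Every block has at most $2sm^{1-\gamma}$ vertices.* This follows from Chernoff's inequality, applied before conditioning on the data.

**(b)** *The halos of any two blocks share at most $m^{0.3}$ vertices.* Indeed, the expectation of $\sum_{B\neq B'}\binom{|H(B)\cap H(B')|}{100}$ is at most $m^{3.02}n^{100}m^{-178}\le m^{27}$, so we may apply Markov's inequality.

**(c)** *If $1\le|Y|\le m^{0.8}$, then fewer than $|Y|$ blocks have 100 vertices of $Y$ in their halo.* The probability that this fails for some set of size $y$ is at most $(n\cdot m^{1.51}\cdot m^{80}\cdot m^{-89})^y\le m^{-5y}$.

Let $A$ be a set of $m$ vertices and put $h_B=|H(B)\cap A|$. Given $k\ge m^{0.21}$, choose a random subset $Y\subset A$ of size $300m/k$. A halo with $h_B\ge k$ contains 100 vertices of $Y$ with probability at least $1/2$. So by (c), only $O(m/k)$ blocks have $h_B\ge k$.

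Call $B$ *popular* if $h_B\ge m^{0.95}$. Summing over dyadic ranges, the other blocks spoil at most
$$\sum h_B^2\le m^{1.51+0.42}+O(m^{1.95})\le m^{1.96}$$
pairs in $A$. There are $O(m^{0.05})$ popular blocks, so by (b) only $O(m^{0.4})$ vertices lie in two popular halos. Remove those vertices.

If at least $m/3$ of the remaining vertices of $A$ belong to no popular block, let $X$ consist of them, split into $m^\gamma$ equal classes. Otherwise, let $X$ consist of the remaining vertices that do belong to a popular block, and let the classes be the intersections of $X$ with those blocks. In either case, $X$ is a target and no popular block spoils a cross pair. ∎

### 4.3 The proof of Lemma 10

We begin with the lemma that produces opposed vertices.

**Lemma 12.** *Let $I\subset[F]$ with $1\le|I|\le R$, and let $\mathcal B$ be a set of at most $T$ groups. Let $W$ be a subset of density at least $m^{-2}$ of the product $\prod_j\Xi^d$, taken over all groups. Then there are disjoint sets of groups $J_1,\dots,J_\lambda$, whose union $J$ avoids $\mathcal B$ and has size at most $J_0$, and vectors $y_j^0,y_j^1$ for $j\in J$, with the following properties.*

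*(i) For every $\epsilon\in\{0,1\}^J$, some point of $W$ equals $y_j^{\epsilon_j}$ in every coordinate $j\in J$.*

*(ii) If $\xi_j(x)=y_j^0$ and $\xi_j(y)=y_j^1$ for all $j$ in some $J_h$, then $x$ and $y$ are $r$-opposed for every $r\in I$.*

**Proof.** Put $w=4M/(LT)=\Delta/16$. We remove coordinates from $W$ one at a time, in one of two ways.

To *project* at $j$ is to forget coordinate $j$. This does not decrease the density.

Suppose that projecting at $j$ would multiply the density by at most $e^{w/k}$, where $1\le k\le R$. Then at least half of the current set lies on lines in direction $j$ in which it has density at least $e^{-w/k}/2$. By Lemma A.1, each such line contains two points whose $j$th coordinates satisfy
$$\|y^0+y^1\|\le\sqrt{8(w/k+\ln2)}+2\sqrt d/K\le4\sqrt{w/k}.$$
Here we have used $4d/K^2\le w/R$. Thus $\|y^0+y^1\|^2\le\Delta/k$.

To *split at $j$ with weight $k$* is to choose the pair $(y_j^0,y_j^1)$ that occurs for the most lines, and to replace the current set by the set of those lines. This divides the density by at most $2K^{2d}$. Any sequence of projections and splits preserves (i), where $J$ is the set of coordinates at which we have split.

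We perform $\lambda$ rounds, and let $J_h$ be the set of splits in round $h$. In a round, a family $r\in I$ is *active* until its splits in that round have total weight at least $R$. The round ends when no family is active.

Throughout the rounds we make a single pass over the $LT$ positions $(l,\tau)$. A position is *available* if it contains no group of $\mathcal B$ and no earlier split had the same $l$. At an available position, with $k$ families active, we consider their groups in turn. We split with weight $k$ at the first one where this is possible, and project at all other groups in the position. At an unavailable position we only project.

A family that becomes inactive when $k$ families are active has received only weights of at least $k$. So it has had at most $\lceil R/k\rceil$ splits in that round. The total number of splits is therefore at most $\lambda R(2+\ln R)\le J_0$, and together they divide the density by at most $m$.

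An available position with no split multiplies the density by more than $e^w$. Hence there are at most $\ln(m^3)/w<0.6LT$ such positions. At most $T+J_0T<0.1LT$ positions are unavailable. So all the rounds finish before the positions run out, and (ii) holds by construction. ∎

**Proof of Lemma 10.** Start with $X^*=X$ and $I=\emptyset$. As long as some $r$-fibre with $r\notin I$ contains at least $m^{-\delta}|X^*|$ vertices of $X^*$, restrict $X^*$ to that fibre and add $r$ to $I$.

An intersection of fibres from $2/g$ different families has measure $m^{-2}$, and we include all such intersections in $\mathcal W$. By (D3), the process stops with $|I|<2/g\le R$ and $|X^*|\ge m^{1-2\delta/g}/3$.

A *cluster* is the intersection of $X^*$ with a class, or with an $r$-fibre for some $r\notin I$. There are at most $m^{0.07}$ clusters. Since $\gamma>\delta+2\delta/g$, each has size at most $m^{-\delta}|X^*|$.

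Both cases below end with the same observation.

$(\star)$ *Suppose that, for $k_0$ independent random vertices chosen from each of $Y_1,\dots,Y_s$, with probability at least $1/2$ some transversal is useful. Then a proportion at least $1/(2k_0^s)\ge M^{-3s}$ of $Y_1\times\dots\times Y_s$ is useful. By averaging, this remains true for suitable subsets of the $Y_i$ of any prescribed smaller size.*

**Case 1: $I\neq\emptyset$.** We use kind $0$.

For a set $J$ of at most $J_0$ groups, a *$J$-cell* is a set of types obtained by prescribing $\xi_j$ for all $j\in J$. A $J$-cell $A$ is *crowded* for a cluster $Y$ if $|Y\cap A|>m^{\delta/2}\mu(A)|Y|$. For given $J$ and $Y$, the crowded cells have total measure at most $m^{-\delta/2}$. Call $J$ *bad* for a vertex if the $J$-cell of that vertex is crowded for some cluster containing it.

Fix a class. Whether $J$ is bad for a vertex of that class depends only on the vertex's type. Conditional on the values $p_r$, these events are independent for disjoint sets $J$, and each has measure $O(m^{-\delta/2})$. So the types that have $5/\delta$ disjoint bad sets form a set of measure $O(m^{-5/2})$. This set is specified by the lists of crowded cells, which take at most $m^{0.1}$ bits, so we may include all sets of this form in $\mathcal W$.

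By (D3), all but $m^{0.66}$ vertices of $X^*$ therefore have a set $\mathcal B$ of at most $5J_0/\delta\le T$ groups that meets all their bad sets. There are only boundedly many groups, so a single $\mathcal B$ works for a subset $X'\subset X^*$ with $|X'|=\Omega(|X^*|)$. For every $J$ avoiding $\mathcal B$, every $J$-cell $A$ and every cluster $Y$, we have
$$|X'\cap Y\cap A|\le m^{-\delta/2}\mu(A)|X^*|.\tag{4}$$

Call $A$ *rich* if $|X'\cap A|\ge\mu(A)|X^*|/M$. Let $W$ be the set of types whose $J$-cell is rich for every $J$ of size at most $J_0$ that avoids $\mathcal B$. It contains the types of all but $O(|X^*|/M)$ vertices of $X'$. It too is specified by at most $m^{0.1}$ bits, so (D3) gives $\mu(W)>m^{-2}$.

Apply Lemma 12 to $W$. Its output, together with any one of the fibres that define $X^*$, is a frame of kind $0$. We take this to be the only good frame. Let $Y_i$ be the intersection of $X'$ with slot $i$. By Lemma 12(i), $Y_i$ is the intersection of $X'$ with a rich cell, so
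$$\theta|Y_i|\ge\beta P|X^*|/M\ge1.$$

By (4), every cluster contains at most a proportion $Mm^{-\delta/2}$ of each $Y_i$. So almost surely no two of the $sk_0$ vertices sampled in $(\star)$ share a cluster. In that case, (D4) provides a transversal with $\chi_r=0$ on all its pairs for every $r\notin I$.

Any two indices $i$ differ in some binary digit. So by Lemma 12(ii), all pairs of the transversal are $r$-opposed for every $r\in I$, and the transversal is $0$-useful. The lemma follows from $(\star)$, with $\sigma=1$ and $\alpha\ge m^{-0.001}$.

**Case 2: $I=\emptyset$.** Now $X^*=X$, and we first find a family on which $X$ is well distributed.

For a group $j=(r,l,\tau)$, put $w_j=(a_r,v_{r,l},\xi_j)$. A *$j$-atom* is specified by an $r$-cell together with values of $\pi_r$ and $w_j$. There are at most $m^{0.01}$ of them, and each type lies in the same number $\Lambda$ of them.

An atom $A$ is *crowded* for $Y\subset X$ if $|Y\cap A|>m^c\mu(A)|Y|$. The measures of the crowded $j$-atoms sum to at most $m^{-c}\Lambda$. Let $O(Y,j)$ be the set of types that lie in more than $m^{-c/2}\Lambda$ of them. Then $\mu(O(Y,j))\le m^{-c/2}$, and membership depends only on the coordinates of family $r$.

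A set $Y$ is *$r$-relevant* if it is $X$, a class, or the intersection of $X$ with an $r'$-fibre for some $r'\ne r$. Say that $r$ *fails* at $x\in X$ if the type of $x$ lies in $O(Y,j)$ for some group $j$ of family $r$ and some $r$-relevant $Y\ni x$.

Fix a class, and consider the set of types for which every $r$ would fail at a vertex of that class. There are boundedly many ways to specify, for each $r$, the group $j$ and the kind of set $Y$ responsible. Fix one of them. Each $r$ then refers to at most one other family $r'$.

A digraph without loops and with out-degrees at most one is 3-colourable. So there are $F/3$ families, none of which refers to another. Conditional on the coordinates of the remaining families, their failures are independent. The set of types in question therefore has measure $O(m^{-cF/6})\le m^{-2}$. It is specified by lists of crowded atoms, which take at most $m^{0.1}$ bits, so (D3) applies to it.

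It follows that there are a family $r$ and a set $X'\subset X$ with $|X'|\ge|X|/2F$ such that $r$ fails at no vertex of $X'$. We use kind $r$.

For an $r$-cell $C$ and a key $z$, let $X(C,z)$ consist of the vertices $x\in X'$ in $C$ with $\pi_r(x)=z$ such that none of the atoms formed from $C$ that contain $x$ is crowded for an $r$-relevant set containing $x$. Each $x\in X'$ qualifies for at least half of its cells. So, with $a=|X|\mu_0/P$, the average size of $X(C,z)$ is at least $a/4F$.

On the other hand, for every $r$-relevant $Y$, every group $j$ of family $r$ and every value $w$,
$$|X(C,z)\cap Y|\le m^ca\,\frac{|Y|}{|X|},\qquad |X(C,z)\cap\{w_j=w\}|\le m^ca\,\mu(w_j=w\mid C).\tag{5}$$
Taking $Y=X$, we see that $|X(C,z)|\ge a/8F$ for a proportion at least $m^{-c}/8F$ of the pairs $(C,z)$. By convexity, a random frame $(C,z_1,\dots,z_s)$ satisfies $|X(C,z_i)|\ge a/8F$ for all $i$ with probability at least $m^{-2sc}=m^{-c_0/10}$.

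Let $Y_i$ be the intersection of $X(C,z_i)$ with slot $i$, and put $b=a\nu^{s-1}\ge m^{0.09}$. Condition on $C$ and $z_i$, and let $D\subset X(C,z_i)$ and $u=\nu^{s-1}|D|$. By (D2),
$$\mathbb E|D\cap Y_i|=(1+O(P^{-1/3}))u,\qquad \mathbb E|D\cap Y_i|^2\le(1+O(P^{-1/3}))u^2+2u\le2(u+1)^2.\tag{6}$$
By Chebyshev's inequality, if $|X(C,z_i)|\ge a/8F$, then $|Y_i|\ge b/10F$ except with probability $O(P^{-1/3})$.

Call an ordered pair of vertices from $\bigcup Y_i$ *bad* if both lie in an $r$-relevant cluster, or if the pair is not $r$-aligned. Condition on $C$. The bad pairs of the first sort are covered by the products $Y\times Y$ over clusters $Y$. Those of the second sort are covered by products $\{w_j=w\}\times\{w_j=w'\}$, where $w$ and $w'$ violate one of the conditions for alignment.

We apply (5), (6) and the Cauchy–Schwarz inequality to each product. The expected number of bad pairs is then at most a constant times
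$$\sum_Y\Big(m^cb\frac{|Y|}{|X|}+1\Big)^2+\sum_j\sum_{w,w'}\big(m^cb\,\mu(w\mid C)+1\big)\big(m^cb\,\mu(w'\mid C)+1\big).$$
The first sum is $O(m^{2c-\delta}b^2)$, because clusters have size at most $m^{-\delta}|X|$. The second is $O(m^{2c-c_0}b^2)$, by Lemma 3 and because $w_j$ takes at most $m^{0.01}$ values. By Markov's inequality, there are at most $m^{-c_0/2}b^2$ bad pairs except with probability $m^{-c_0/3}$.

Call the frame good if its keys are distinct, every $Y_i$ has size at least $b/10F$, and there are at most $m^{-c_0/2}b^2$ bad pairs. The estimates above give
$$\alpha\ge m^{-c_0/10}-m^{-c_0/3}-O(P^{-1/3})\ge m^{-\delta}.$$

For a good frame, almost surely no two of the vertices sampled in $(\star)$ form a bad pair. Then (D4) provides a transversal with $\chi_{r'}=r$ on all its pairs for every $r'\ne r$, and this transversal is $r$-useful.

Thus (ii) holds with $\sigma=\theta b/10F=\beta|X|/10F$. Finally, (2) gives $\alpha\sigma^2\ge m^{-0.01}$ and
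$$b_r\alpha\sigma^s=\Omega\big(m^{3/2+g-\delta-1/2-3g/4}\big)\ge m^{1+g/5}.\qquad ∎$$

## A Appendix

**Lemma A.1.** *If $A\subset\Xi^d$ has density at least $e^{-u}$, then there are $y,y'\in A$ with $\|y+y'\|\le\sqrt{8u}+2\sqrt d/K$.*

**Proof.** We use the following form of Gaussian concentration [12]: if two subsets of $\mathbb R^d$ are at distance $D$, then the product of their standard Gaussian measures is at most $e^{-D^2/4}$.

Let $\Phi$ be the normal distribution function. The map $2\Phi-1$ is an odd contraction that sends the Gaussian measure to the uniform measure on $[-1,1]$. Apply it in each coordinate and then round to $\Xi$, which moves each coordinate by at most $1/K$. The preimage $A^*$ of $A$ has Gaussian measure at least $e^{-u}$, so $A^*$ and $-A^*$ are at distance at most $\sqrt{8u}$. Mapping forward gives the result. ∎

**Proof of Lemma 3.** The two quadrangle points coincide with probability $1/(q+1)$. Each inner product in the definition of alignment is a sum of $d$ independent terms in $[-1,1]$, and the terms from unprescribed coordinates have mean zero.

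Each of the $\rho d$ prescribed coordinates contributes $1$ to $\langle v_{r,l}(x),v_{r,l}(y)\rangle$. Its expected contribution to $\langle v_{r,l}(x),\xi_{r,l,\tau}(y)\rangle$ is
$$\frac1{2T}\,\mathbb E|\epsilon_1+\dots+\epsilon_T|\ge\frac1{2\sqrt{3T}},$$
where the $\epsilon_i$ are independent signs. So each condition fails with probability $e^{-\Omega(M)}$, by Hoeffding's inequality. None of these estimates depends on $F$. ∎

**Proof of Lemma 6.** For (D1), Hoeffding's inequality gives a failure probability of at most $2e^{-8\eta^2N}=2e^{-8M}$ for each pair.

For (D2), use Chernoff's inequality, noting that $\nu^{100}P^{1/3}=m^{g/3-90/s}$ is a positive power of $m$.

For (D3), each set fails with probability at most $(enm^{-2}/m^{0.6})^{m^{0.6}}\le2^{-m^{0.6}}$, and there are at most $2^{\sqrt m}$ sets.

For (D4), identify each of the $s$ sets with $\mathbb Z_{k_0}$. The $k_0^2$ transversals $(a+ib)_{i\le s}$ have no pair in common. So they have the required colours independently, each with probability at least $(F+1)^{-Fs^2}$. The failure probability is therefore $e^{-\Omega(k_0^2)}$, while there are only $O(P^{Fsk_0})=e^{O(Mk_0)}$ choices for the colour, the set $I$ and the fibres involved. ∎

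## References

[1] J. Balogh and J. Lenz, On the Ramsey–Turán numbers of graphs and hypergraphs, arXiv:1109.4428.

[2] B. Bollobás and P. Erdős, On a Ramsey–Turán type problem, *J. Combin. Theory Ser. B* 21 (1976).

[3] D. Bradač, Off-diagonal Ramsey numbers, arXiv:2605.28793.

[4] D. Bradač, O. Janzer and R. Sarkar, On the asymptotics of the Erdős–Rogers function, arXiv:2609.37987.

[5] A. Dudek, T. Retter and V. Rödl, On generalized Ramsey numbers of Erdős and Rogers, *J. Combin. Theory Ser. B* 109 (2014).

[6] A. Dudek and V. Rödl, On $K_s$-free subgraphs in $K_{s+k}$-free graphs and vertex Folkman numbers, *Combinatorica* 31 (2011).

[7] P. Erdős and C. A. Rogers, The construction of certain graphs, *Canad. J. Math.* 14 (1962).

[8] W. T. Gowers and O. Janzer, Improved bounds for the Erdős–Rogers function, *Adv. Comb.* 2020:3.

[9] Z. Hefty, P. Horn, D. King and F. Pfender, Improving $R(3,k)$ in just two bites, preprint (2025).

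[10] O. Janzer and B. Sudakov, Improved bounds for the Erdős–Rogers $(s,s+2)$-problem, *Random Structures Algorithms* 66 (2025).

[11] S. Mattheus and J. Verstraëte, The asymptotics of $r(4,t)$, *Ann. of Math.* 199 (2024).

[12] B. Maurey, Some deviation inequalities, *Geom. Funct. Anal.* 1 (1991).

[13] R. Morris, J. Sahasrabudhe and J. Verstraëte, On the Erdős–Rogers function, arXiv:2607.16118.

[14] S. E. Payne and J. A. Thas, *Finite Generalized Quadrangles*, 2nd ed., EMS, 2009.

[15] B. Sudakov, Large $K_r$-free subgraphs in $K_s$-free graphs and some other Ramsey-type problems, *Random Structures Algorithms* 26 (2005).

[16] G. Wolfovitz, $K_4$-free graphs without large induced triangle-free subgraphs, *Combinatorica* 33 (2013).
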